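\documentclass[12pt,a4paper]{article}
\usepackage{a4,amsmath,amssymb,amsfonts,amsthm}

\def\mZ{{\mathbb Z}}
\def\mQ{{\mathbb Q}}
\def\mR{{\mathbb R}}
\def\mC{{\mathbb C}}
\def\CA{{\mathcal A}}
\def\CB{{\mathcal B}}
\def\CO{{\mathcal O}}
\def\CY{{\mathcal Y}}
\def\CZ{{\mathcal Z}}
\def\mfp{{\mathfrak p}}
\def\mfb{{\mathfrak b}}
\def\mfd{{\mathfrak d}}
\def\mfg{{\mathfrak g}}
\def\mfh{{\mathfrak h}}
\def\Ks{K^{\rm s}}
\def\hh{\hat h}
\def\Fr{{\rm Fr}}
\def\val{{\rm val}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{conj}[theor]{Conjecture}

\begin{document}

\title{Lehmer's problem for ordinary abelian varieties over function fields of characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article we bound from below the N\'eron--Tate height of a non-torsion point of degree $D$ on an abelian variety of dimension $g$ over a function field of characteristic $p$. The variety is assumed to be ordinary, with large monodromy. If it has a bad place of toric rank $t$, we obtain the bound $cD^{-(2t+1)/g}$ for separable points. We prove Lehmer's inequality $\hh\geqslant c/D$ for all non-torsion algebraic points as soon as $g\geqslant 2t+2$. For simple ordinary varieties over a global function field with a place of toric rank one, the monodromy hypothesis is automatic and the exponent is $3/g$, against the conjectured $1/g$.
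\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $K$ be the function field of a smooth projective connected curve $U$ over $k$. We write $\Ks\subseteq\bar K$ for a separable and an algebraic closure of $K$. Let $A$ be an abelian variety of dimension $g\geqslant2$ over $K$, and let $\hh$ be the N\'eron--Tate height attached to a symmetric ample line bundle $L$. The degree of $P\in A(\bar K)$ is $[K(P):K]$. The \emph{toric rank} of $A$ at a place of $K$ is the dimension of the toric part of its semiabelian reduction over a finite extension.

The following is the function field form of the abelian Lehmer conjecture (see \cite{DH} and \cite[\S2]{LS}).

\begin{conj}\label{conj}
Suppose that $A_{\bar K}$ is simple and is not isogenous to an abelian variety defined over $k$. There is a $c>0$ such that every non-torsion point $P\in A(\bar K)$ of degree $D$ satisfies

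{\rm(a)} $\hh(P)\geqslant c/D$;

{\rm(b)} $\hh(P)\geqslant cD^{-1/g}$, if $P\in A(\Ks)$.
\end{conj}

Division points show that the exponent in (b) cannot be lowered. If $A$ has good reduction everywhere, then $D\hh(P)$ is an integer and (a) is clear. So (a) is a problem about varieties which degenerate somewhere.

Let $T_pA:=\varprojlim A[p^n](\bar K)$. We shall work under the following hypothesis.

{\bf(M)} \emph{$A$ is ordinary, and the Zariski closure of the image of ${\rm Gal}(\Ks|K)$ in ${\rm GL}(T_pA\otimes\mQ)$ contains ${\rm SL}_g$.}

\begin{theor}\label{thsep}
Suppose that $A$ satisfies {\rm(M)} and has toric rank $t\geqslant1$ at some place. Put
$$\kappa:=\min\Big\{\frac{2t+1}{g},\ \frac{4g+5}{3g}\Big\}.$$
There is a $c>0$ such that $\hh(P)\geqslant cD^{-\kappa}$ for every non-torsion $P\in A(\Ks)$ of degree $D$.
\end{theor}

\begin{theor}\label{thall}
Under the same assumptions, there is a $c>0$ such that
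$$\hh(P)\geqslant cD^{-\max\{1,\ \kappa+1/g\}}$$
for every non-torsion $P\in A(\bar K)$ of degree $D$. In particular, Conjecture \ref{conj} {\rm(a)} holds for $A$ if $g\geqslant 2t+2$.
\end{theor}

The most common degenerations have toric rank one. For these, (M) can be dispensed with.

\begin{cor}\label{cor}
Let $A_0$ be an ordinary, geometrically simple abelian variety of dimension $g\geqslant2$ over a global function field, with toric rank one at some place. There is a $c>0$ such that its non-torsion separable points of degree $D$ have height at least $cD^{-3/g}$. If $g\geqslant4$, all its non-torsion algebraic points of degree $D$ have height at least $c/D$.
\end{cor}

For example, let $p$ be odd and let $f\in{\mathbb F}_q[x]$ be separable of degree $2g$. The corollary applies to the Jacobian of $y^2=f(x)(x-z)$ over ${\mathbb F}_q(z)$ as soon as one curve of this pencil is ordinary (see \cite[10.1]{KS} for the simplicity).

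For general abelian varieties over number fields, the known bounds come from Masser's method and have exponent about $2g+1$ (\cite{Masser}, \cite{GR}). Nearly optimal bounds are known when Frobenius lifts to an endomorphism. This happens with complex multiplication (David and Hindry \cite{DH}) or at a supersingular place (see \cite{Mello} for elliptic curves). Places of multiplicative reduction of elliptic curves were exploited by Hindry and Silverman \cite{HS}, and by David \cite{David}, who also took ramification into account. Over function fields of characteristic $0$, Looper and Silverman \cite{LS} obtain the exponent $2$ conditionally for abelian surfaces. The related Lang--Silverman conjecture, where the field is fixed and $A$ varies, is proved over such fields in \cite{LY} and \cite{GG}. We know of no earlier bound with exponent at most $1$ for a simple non-isotrivial abelian variety of dimension $g\geqslant2$ with bad reduction.

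We do not reach the exponent $1/g$. Conjecture \ref{conj} (a) is also left open when (M) fails, or when $2t+2>g$ at every bad place.

Our starting point is the article \cite{R1} of R\"ossler. He shows, over a global function field, that the infinitely $p$-divisible points of $A(\Ks)$ are torsion. He also shows that $A(\Ks)$ has finite $p$-primary torsion if ${\rm End}_{\bar K}(A)=\mZ$. The first proof uses that multiplication by $p$ contracts the formal group. The second uses that \'etale $p$-isogenies lower the degree of the Hodge bundle. We use both facts quantitatively.

The proof of Theorem \ref{thsep} runs as follows. We first show that any $D$ separable points of very small height impose independent conditions on the sections of $L^n$, for $n$ of the order of $D^{1/g}$ (Proposition \ref{propint}). This is where the Hodge bundle intervenes. We thus get a non-zero interpolation determinant, which by the product formula cannot be too small at any place. Now suppose that a ramified point lies in the identity component of the N\'eron model. Its local conjugates then share a residue disc, and multiplication by a power of $p$ brings them so close together that the determinant does become too small (Proposition \ref{proploc}). At a place of toric rank $t$, the same determinant shows that most ramification indices are $O(D^{t/2g})$. This limits the cost of moving a ramified point into the identity component. No lifting of Frobenius is needed.

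Determinants go back in this context to the discriminant inequalities of Mahler and Silverman \cite{Sil}. The use of $p$-th powers at ramified places goes back to Amoroso and Dvornicich \cite{AD}. Other borrowings are indicated where they occur.

Section 2 proves Theorem \ref{thsep}, except for Proposition \ref{propint}, which occupies Section 3. The last two sections prove Theorem \ref{thall} and Corollary \ref{cor}.

\section{Proof of Theorem \ref{thsep}}

In Sections 2 to 4 we assume (M). Both theorems are insensitive to a finite separable extension of $K$, to an isogeny and to a change of $L$. We may therefore assume that $A$ has semiabelian reduction everywhere, and that $L$ is rigidified and embeds $A$ as a projectively normal subvariety of some ${\bf P}^\nu$. Let $\CA/U$ be the identity component of the N\'eron model, and let $\omega$ be its Hodge bundle, the rank $g$ bundle of invariant differentials. By (M), $A_{\bar K}$ is simple and is not isogenous to a constant variety. Hence $\deg\omega>0$ (see \cite[XI]{MB} and \cite[V.2]{FC}).

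The letters $c,C$ denote positive constants which depend only on $K,A,L$ and may change from line to line. Numbered constants are fixed. A \emph{form of degree $n$} is a section of $L^n$ over $A_{\bar K}$.

A \emph{place} $w$ of $\bar K$ is an absolute value extending $\exp(-{\rm ord}_v)$ for some $v\in U(k)$. We give the places above each $v$ their Galois invariant probability measure, and write $\int$ for the sum over $v$ of the resulting averages. Thus $\int\log|\lambda|_w=0$ for $\lambda\in\bar K^*$. At each place, a rigidified line bundle on $A_{\bar K}$ has a canonical metric. We use the following standard facts (see \cite[9.5]{BG} and \cite[II, III]{MB}).
\begin{itemize}
\item If $0\neq s\in L_x$, then $\hh(x)=-\int\log\|s\|_w$.
\item Up to a constant factor at each place, canonical metrics are preserved by isomorphisms of line bundles and by pull-back under homomorphisms and translations.
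\item Call a point \emph{$w$-integral} if it extends to a point of $\CA$ over the valuation ring of $w$. On such points, the canonical metric is the one given by the rigidified extension of the line bundle to $\CA$.
\end{itemize}
For a form $f\neq0$, let $\|f\|_w$ be its sup norm and let $h(f):=\int\log\|f\|_w$ be its height. For a family $\Sigma=(x_1,\dots,x_N)$ of points of $A(\bar K)$, put
$$\Delta_w(\Sigma,n):=\inf_{f_1,\dots,f_N}\ -\log\frac{\|\det(f_i(x_j))\|_w}{\prod_i\|f_i\|_w},$$
where the $f_i$ run through the non-zero forms of degree $n$. We have $\Delta_w\geqslant0$. By Laplace expansion, $\Delta_w(\Sigma\sqcup\Sigma',n)\geqslant\Delta_w(\Sigma,n)+\Delta_w(\Sigma',n)$.

We shall deduce Theorem \ref{thsep} from three propositions.

\begin{prop}\label{propM}
{\rm(a)} There is an $a\geqslant1$ such that every finite subgroup scheme of $A_{\Ks}$ with a geometric point of order $p^a$ contains the kernel of Frobenius. In particular, $p^a$ kills the $p$-primary torsion of $A(\Ks)$.

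{\rm(b)} $A$ is $K$-isogenous to an abelian variety whose Hodge bundle is ample.
\end{prop}

Except in the proof of this proposition, \emph{we assume from now on that $\omega$ is ample}. For any divisor $S$ on $U$, the bundle $(\Fr^{j*}\omega)(-S)$ is then globally generated for large $j$.

\begin{prop}\label{propint}
There are $c_1>0$ and $C_1\geqslant1$ with the following property. For every $N\geqslant1$, every set of at most $N$ points of $A(\Ks)$ of height at most $c_1N^{-1/g}$ imposes independent conditions on the forms of any degree $n\geqslant C_1N^{1/g}$.
\end{prop}

Let $I_w$ be the decomposition group of $w$. It is also the inertia group, since $k=\bar k$. The \emph{local degree} of $x\in A(\Ks)$ is the size of its $I_w$-orbit.

\begin{prop}\label{proploc}
Let $w$ lie above a place $v$ of toric rank $t\geqslant0$. Let $x\in A(\Ks)$ have $I_w$-orbit $X$ and local degree $e$, and let $\mfd\geqslant e-1$ be the exponent of the different of $K_v(x)|K_v$. Let $q$ be a power of $p$ and let $n\geqslant1$.

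{\rm(a)} The difference of two points of $X$ is $w$-integral. So is $m_0ex$, where $m_0\geqslant1$ is an integer depending only on $A$.

{\rm(b)} We have $\Delta_w(qX,n)\geqslant q(\mfd-e+1)/2$. If $x$ is $w$-integral, then $\Delta_w(qX,n)\geqslant q\mfd/2$.

{\rm(c)} For every $W\geqslant1$ there is a $C_W$ such that $\Delta_w(qX,n)\geqslant We$ whenever $e$ and $q$ are both at least $C_Wn^{t/2}$.

{\rm(d)} Let $t\geqslant1$. For every $\lambda>0$ there is a $c_\lambda>0$ such that, if $n\geqslant1/c_\lambda$, every family $\Sigma$ of $N\geqslant\lambda n^g$ $w$-integral points satisfies $\Delta_w(\Sigma,n)\geqslant c_\lambda nN$.
\end{prop}

Propositions \ref{propM} and \ref{proploc} are proved at the end of this section. Call an integer \emph{admissible} if it is a square prime to $p$. Every interval $[y,9y]$ with $y\geqslant1$ contains one.

\begin{lemma}\label{lemdet}
There is a $C_0$ such that for every admissible $n$, the forms of degree $n$ are spanned by forms of height at most $C_0$. Consequently, if a finite set $\Sigma$ of points of height at most $1/n$ imposes independent conditions on the forms of degree $n$, then $\int\Delta_w(\Sigma,n)\leqslant(C_0+1)|\Sigma|$.
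\end{lemma}

{\bf Proof.} Write $n=m^2$, so that $L^n=[m]^*L$. The eigenspaces of $A[m]$ in $H^0(L^n)$ are the spaces $[m]^*H^0(L\otimes\alpha)$, with $\alpha\in{\rm Pic}^0[m]$. Each $L\otimes\alpha$ is the translate of $L$ by a torsion point $T$. So $H^0(L^n)$ is spanned by the pull-backs of a fixed basis of $H^0(L)$ under maps $\phi:x\mapsto mx+T$. An isomorphism $\phi^*L\simeq L^n$ multiplies the metrics by constants $\gamma_w$. Evaluating at the origin gives $\int\log\gamma_w=\pm\hh(T)=0$. Hence these pull-backs preserve heights.

For the second assertion, choose forms $f_i$ of height at most $C_0$ with $\det(f_i(x_j))\neq0$. Then $-\int\log\|\det(f_i(x_j))\|_w=n\sum_j\hh(x_j)\leqslant|\Sigma|$, and the assertion follows.\qed

For $N\geqslant1$, fix an admissible integer $n(N)$ between $C_1N^{1/g}$ and $9C_1N^{1/g}$. Proposition \ref{propint} and Lemma \ref{lemdet} give the following implication, for any set $\Sigma\subseteq A(\Ks)$ of at most $N$ points:
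\begin{equation}\label{key}
\int\Delta_w(\Sigma,n(N))>(C_0+1)|\Sigma|\quad\Longrightarrow\quad\max_{x\in\Sigma}\hh(x)\geqslant cN^{-1/g}.
\end{equation}

Until the end of the proof of the theorem, we fix $w$ above a place $v$ of toric rank $t\geqslant1$. Integrality and local degrees refer to $w$. Conjugates are taken over $K$.

\begin{lemma}\label{lemthree}
Let $R\in A(\Ks)$ have degree at most $D$, and let $0<\theta\leqslant1$. In {\rm(a)} and {\rm(b)}, suppose that $R\in p^aA(\Ks)$.

{\rm(a)} If a proportion at least $\theta$ of the conjugates of $R$ are integral and of local degree $>1$, then $\hh(R)\geqslant c\,\theta^2D^{-1/g}$.

{\rm(b)} There is a $C_2$ such that, if at least a quarter of the conjugates of $R$ have local degree $\geqslant C_2D^{t/2g}$, then $\hh(R)\geqslant cD^{-(t+1)/g}$.

{\rm(c)} If a proportion at least $\theta$ of the conjugates of $R$ are integral, then either $R$ is torsion of order at most $C\theta^{-g}$, or $\hh(R)\geqslant c\,\theta^{2g+1}$.
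\end{lemma}

{\bf Proof.} The group $p^aA(\Ks)$ has no $p$-torsion, by Proposition \ref{propM} (a). So in (a) and (b), multiplication by a power $q$ of $p$ is injective on the conjugates of $R$. Let $\Sigma$ be the image and put $n:=n(D)$. As $\Sigma$ is Galois stable, $\Delta_w(\Sigma,n)$ has the same value at all places above $v$. We bound it from below by splitting $\Sigma$ into $I_w$-orbits.

In (a), Proposition \ref{proploc} (b) gives $\Delta_w(\Sigma,n)\geqslant q\theta|\Sigma|/4$. Thus (\ref{key}) applies for some $q\leqslant C/\theta$. In (b), Proposition \ref{proploc} (c) with $W=5(C_0+1)$ shows that (\ref{key}) applies for some $q\leqslant CD^{t/2g}$, provided $C_2$ is large. In both cases we get $q^2\hh(R)\geqslant cD^{-1/g}$.

In (c), let $N:=\lceil C\theta^{-g}\rceil$ with $C$ large, and suppose that $\Sigma:=\{R,2R,\dots,NR\}$ has $N$ elements. These points are all $w'$-integral for a set of places $w'$ above $v$ of measure at least $\theta$. By Proposition \ref{proploc} (d), the integral in (\ref{key}) is at least $c\,\theta\, n(N)N$, which exceeds $(C_0+1)N$. Hence $N^2\hh(R)\geqslant cN^{-1/g}$.\qed

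Let $T\in A(\Ks)$ be a torsion point of degree at most $D$ and local degree $e$. Applying (c) to $m_0eT$ with $\theta=1/D$, we find that
\begin{equation}\label{tors}
{\rm ord}(T)\leqslant CD^{g+1}.
\end{equation}

{\bf Proof of Theorem \ref{thsep}} (assuming the three propositions). Replacing $P$ by $p^aP$, we may assume that $P\in p^aA(\Ks)$. Put $E:=C_2D^{t/2g}$. Call a conjugate $x$ of $P$ \emph{special} if $\sigma x-x$ is torsion for all $\sigma\in I_w$. If $x$ is not special, all its non-zero multiples have local degree $>1$. At least one of the following three cases occurs. Note that $(t+1)/g\leqslant\kappa$.

\emph{Case 1: at least a quarter of the conjugates have local degree $\geqslant E$.} Then $\hh(P)\geqslant cD^{-(t+1)/g}$ by Lemma \ref{lemthree} (b).

\emph{Case 2: at least half of the conjugates are special and of local degree $<E$.} Let $B$ be the set of conjugates $x$ such that $x-P$ is torsion. Let $M$ be the least common multiple of the orders of these differences. By transitivity of the Galois action, $M$ kills every torsion difference of two conjugates.

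We first bound $M$. Let $\ell^j>1$ be a prime power dividing $M$ exactly. The relation ``$\ell^j\nmid{\rm ord}(x-x')$'' is an equivalence relation on $B$ with at least two classes. The classes have equal size, because the stabiliser of $B$ in the Galois group is transitive on $B$. So $\ell^j$ divides ${\rm ord}(x-P)$ for at least half of the $x\in B$. Averaging $\log{\rm ord}(x-P)$ over $B$, we find a difference of order at least $\sqrt M$. It has degree at most $D^2$, so $M\leqslant CD^{4g+4}$ by (\ref{tors}). Hence $m_0M$ has at most $CD^{\epsilon}$ divisors, where $\epsilon:=1/(g(2g+1))$.

Let $x$ be special and of local degree $<E$. Then $Mx$ is fixed by $I_w$. By Proposition \ref{proploc} (a), the least $r\geqslant1$ such that $rx$ is integral divides $m_0M$ and is at most $m_0E$. One value of $r$ is therefore taken by a proportion at least $cD^{-\epsilon}$ of the conjugates. Lemma \ref{lemthree} (c) gives $r^2\hh(P)\geqslant cD^{-1/g}$. So again $\hh(P)\geqslant cD^{-(t+1)/g}$.

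\emph{Case 3: at least a quarter of the conjugates are non-special and of local degree $<E$.} Let $E'\geqslant1$ be any number such that at least an eighth of the conjugates are non-special and of local degree $\leqslant E'$. Some $e\leqslant E'$ is then the local degree of non-special conjugates making up a proportion at least $1/(8E')$ of all conjugates. Lemma \ref{lemthree} (a) applied to $m_0eP$ gives
\begin{equation}\label{efour}
\hh(P)\geqslant c\,E'^{-4}D^{-1/g}.
\end{equation}
Taking $E'=E$, we obtain $\hh(P)\geqslant cD^{-(2t+1)/g}$.

It remains to obtain the exponent $(4g+5)/(3g)$. Put $E_1:=D^{(2g+1)/(6g)}$. If we may take $E'=E_1$, then (\ref{efour}) gives this exponent. Otherwise, at least an eighth of the conjugates are non-special and of local degree $>E_1$.

Let $x$ be one of them. On its $I_w$-orbit, the relation ``$x'-x''$ is fixed by $I_w$'' is an equivalence relation whose classes have equal size. If there were only one class, $\sigma\mapsto\sigma x-x$ would be a homomorphism with finite image, and $x$ would be special. So for at least half of the $x'$ in the orbit, the point $x-x'$ has local degree $>1$. It is integral by Proposition \ref{proploc} (a).

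Such pairs $(x,x')$ make up a proportion at least $E_1/(16D)$ of all pairs of conjugates, and hence of some Galois orbit of pairs. Let $R$ be the difference of a pair in that orbit. It has degree at most $D^2$ and height at most $4\hh(P)$. By Lemma \ref{lemthree} (a),
$$\hh(P)\geqslant c\,(E_1/D)^2D^{-2/g}=cD^{-(4g+5)/(3g)}.\eqno\qed$$

{\bf Proof of Proposition \ref{propM}.} (a) Put $T:=T_pA$ and $T':=T_pA^\vee$. Over $\Ks$ there are exact sequences
$$0\to{\rm Hom}(T',\mu_{p^m})\to A[p^m]\to T/p^mT\to0.$$
Let $x\in T$ and $y\in T'$. Pushing the fibre above $x$ forward along $y$ gives a $\mu_{p^m}$-torsor, that is, a class $\beta_m(x,y)\in(\Ks)^*/p^m$. In the limit we obtain the Serre--Tate pairing $\beta$ on $T\times T'$. It is $\mZ_p$-bilinear and Galois equivariant, with values in the torsion-free module $\varprojlim(\Ks)^*/p^m$. It is symmetric once $T'\otimes\mQ$ is identified with $T\otimes\mQ$ by a polarisation (\cite[Th.~2.1]{Katz}). By (M), its kernel in ${\rm Sym}^2(T\otimes\mQ)$ is zero or everything.

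Suppose that $\beta$ is trivial. Then all the sequences split, and $A[p^m](\bar K)$ defines an \'etale subgroup $\Gamma_m$ of $A$ with $(A/\Gamma_m)^{(p^m)}\simeq A$. So $p^m$ divides $\deg\omega$ for all $m$, which is impossible. Hence $\beta(x,y)\neq1$ for all non-zero $x,y$. By compactness, there is an $a$ such that $\beta_a(x,y)\neq1$ for all primitive $x,y$.

Now let $\Gamma\subseteq A[p^a]$ be a subgroup scheme over $\Ks$ with a point of order $p^a$, represented by a primitive $x\in T$. If $\Gamma$ does not contain the kernel of Frobenius, then its identity component $\Gamma^0$ is killed by a primitive $y\in T'$. The fibre of $A[p^a]$ above $x$ is induced from a $\Gamma^0$-torsor, so $\beta_a(x,y)=1$. This is a contradiction.

(b) The method is that of \cite{R2}, \cite{R3} and \cite{Yuan}. Let $\mfg:=\omega^\vee$ and $\mu:=\mu_{\max}(\mfg)$. Since $A$ is ordinary, the $p$-th power map $\Fr^*\mfg\to\mfg$ is injective. So $p\mu\leqslant\mu$, and $\mu\leqslant0$. If $\mu<0$, then $\mu_{\max}(\Fr^{j*}\mfg)<0$ for all $j$. For large $j$, the Harder--Narasimhan quotients of $\Fr^{j*}\mfg$ are strongly semistable (\cite[Th.~2.7]{Langer}). Hence $\mu_{\min}(\Fr^{j*}\omega)\to\infty$, and $\omega$ is ample.

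If $\mu=0$, let $\mfh\subseteq\mfg$ be the largest subbundle of degree $0$. The $p$-th power map sends $\Fr^*\mfh$ into $\mfh$, and it does so bijectively since the degrees agree. So $\mfh$ is the Lie algebra of a finite flat infinitesimal subgroup scheme of $\CA$ with multiplicative fibres. We divide $\CA$ by it and start again.

If this never stopped, we would get a strictly increasing chain of such subgroup schemes $H_i\subseteq\CA$. The Galois module $T'\otimes\mQ$ is irreducible, so their generic fibres exhaust the connected part of $A[p^\infty]$. Some $H_i$ then contains the kernel of Frobenius over $K$, and hence over $U$ by flatness. This gives $\Fr^*\mfg\simeq\mfg$, contradicting $\deg\omega>0$.\qed

{\bf Proof of Proposition \ref{proploc}.} Let $\mC_w$ be the completion of $\bar K$ at $w$. We use Raynaud's uniformisation, in the following form (\cite{BL}, \cite[\S4]{Gubler}). There is an extension $\pi:G\to\CB$ of an abelian scheme by ${\mathbb G}_m^t$ over $\CO_v$, such that $A^{\rm an}$ is the quotient of $G^{\rm an}$ by a lattice. The torus and the lattice are split, since $k=\bar k$. There is a Galois invariant homomorphism $\val:G(\mC_w)\to\mQ^t$, equal to $-\log|\cdot|$ on the torus. Its kernel is the group of integral points, and it maps the lattice onto a subgroup of finite index $m$ in $\mZ^t$. The pull-back of $L$ to $G^{\rm an}$ is $\pi^*M$, with $M$ ample on $\CB$. The canonical metric is the model metric of $M$ multiplied by $\exp(-Q\circ\val)$. Here $Q$ is a rational polynomial of degree $2$ with positive definite leading part.

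Write $K_v(x)=k((s))$. The point $x$ lifts to $s^b\cdot y\in G(k((s)))$, with $b\in\mZ^t$ and $y\in G(k[[s]])$. If $x$ is integral, we take $b=0$. The lift has $\val=b/e$, which proves (a), with $m_0$ the product of the indices $m$ over the bad places.

A form $f$ of degree $n$ has a Fourier expansion $f=\sum_{u\in\mZ^t}f_u$, where the torus acts on $f_u$ by the character $u$. For a given $u$, the $f_u$ lie in a space of dimension $n^{g-t}h^0(M)$. On each fibre of $\val$, the sup norm of $f_u$ is at most that of $f$. On the fibre above $z$, it is a constant times $\exp(-\langle u,z\rangle-nQ(z))$. Fix $z_0\in\mQ^t$ and put $u_0:=-n\nabla Q(z_0)$. Comparing $z_0$ with $z_0-\epsilon(u-u_0)/n$, for a small fixed rational $\epsilon>0$, we get
\begin{equation}\label{gauss}
\sup_{\val=z_0}\|f_u\|\leqslant\|f\|_w\exp\big(-c\,|u-u_0|^2/n\big).
\end{equation}
We shall also use the following remark. Consider an $N\times N$ matrix with entries of absolute value at most $1$. If all its rows are within $\exp(-W)$ of a subspace of dimension at most $N/2$, then its determinant is at most $\exp(-WN/2)$ in absolute value.

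To prove (d), take $z_0=0$ and cut the expansion off at $|u-u_0|\leqslant\epsilon' n$. If $n\geqslant1/\epsilon'$, the terms which are kept lie in a space of dimension at most $C(3\epsilon')^tn^g$. This is at most $N/2$ when $\epsilon'$ is small in terms of $\lambda$. The other terms are bounded by $\|f\|_w\exp(-c\epsilon'^2n)$, and the remark applies.

We turn to (b) and (c). Write $y$ as the product of a point of $G(\CO_v)$ and a point of the formal group, the latter having coordinates in $sk[[s]]$. Multiplication by $q$ on the formal group is given by power series over $\CO_v$ in the $q$-th powers of the coordinates. So there is a $\gamma\in G(\CO_v[[Y]])$ such that, for each of the $e$ embeddings $\sigma$ of $K_v(x)$ over $K_v$, the point $q\,\sigma x$ lifts to
$$Y_\sigma^b\cdot\gamma(Y_\sigma),\qquad\text{where } Y_\sigma:=\sigma(s)^q.$$
All these lifts lie above $z_0:=qb/e$. Put $\zeta_\sigma:=Y_\sigma/s^q$, which is a unit. Trivialise the pull-back of $L^n$ under $Y\mapsto s^{qb}\gamma(Y)$ by a section of norm one on the open unit disc. Then $f_u(s^{qb}\gamma(Y))$ is a power series $\sum_{i\geqslant0}a_{u,i}Y^i$, whose coefficients are bounded by the right side of (\ref{gauss}). We obtain
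$$f(q\,\sigma x)=\sum_{u,i}a_{u,i}\,\zeta_\sigma^{\langle u,b\rangle}\,Y_\sigma^i=\sum_{u,i}a_{u,i}\,s^{qi}\,\zeta_\sigma^{\langle u,b\rangle+i}.$$

Every determinant $\det(\zeta_\sigma^{m_j})$ with $m_j\in\mZ$ is divisible by $\prod_{\sigma<\tau}(\zeta_\sigma-\zeta_\tau)$. This product has valuation $q(\mfd-e+1)/2$, because $\prod_{\sigma\neq\tau}(\sigma s-\tau s)$ has valuation $\mfd$. If $b=0$, we expand instead into determinants $\det(Y_\sigma^{m_j})$ with $m_j\geqslant0$. These are divisible by $\prod_{\sigma<\tau}(Y_\sigma-Y_\tau)$, which has valuation $q\mfd/2$. This proves (b).

Finally, $|a_{u,i}s^{qi}|\leqslant\|f\|_w\exp(-2W)$ unless $|u-u_0|^2\leqslant 2Wn/c$ and $i\leqslant2We/q$. There are at most $C(Wn)^{t/2}(1+2We/q)$ such pairs $(u,i)$. This is at most $e/2$ under the assumption of (c), if $C_W$ is large. The remark gives (c).\qed

\section{Proof of Proposition \ref{propint}}

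We must show that small points do not accumulate on a subvariety of low degree. In qualitative form, this is the geometric Bogomolov conjecture, proved by Xie and Yuan \cite{XY}. We need a quantitative statement, which we prove directly. Its formulation (Proposition \ref{propbog}), Lemma \ref{lemnorm} and the descent at the end of this section are modelled on the work of Amoroso and Viada \cite{AV} on tori.

Subvarieties are integral and defined over $\bar K$. A subvariety is \emph{$\delta$-isolated} if it is an irreducible component of the common zero set of some forms of degree at most $\delta$.

\begin{prop}\label{propbog}
There are $c_3>0$ and $C_3\geqslant1$ with the following property. Let $Z\subseteq A_{\bar K}$ be $\delta$-isolated, with $0<\dim Z<g$. Then some form of degree at most $C_3\delta$ vanishes at all points of $Z\cap A(\Ks)$ of height at most $c_3/\delta$, and does not vanish on $Z$.
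\end{prop}

The proof needs four lemmas. The first uses the idea of Fedder's criterion \cite{Fedder}.

\begin{lemma}\label{lemrad}
If $Z$ is $\delta$-isolated, then the forms of degree at most $C\delta$ which vanish on $Z$ generate its ideal at the generic point.
\end{lemma}

{\bf Proof.} Work in an affine chart of ${\bf P}^\nu$ meeting $Z$, with ring $R=\bar K[X_1,\dots,X_\nu]$. Let $\mfp$ be the ideal of $Z$. Add the equations of $A$, increase $\delta$ by a bounded factor and take general linear combinations. We find $f_1,\dots,f_l\in\mfp$ of degree at most $\delta$, with $l\leqslant\nu$, such that $\mfp^m\subseteq(f_1,\dots,f_l)R_\mfp$ for some $m$. Let $z_1,z_2,\dots$ be a finite set of generators of $\mfp$.

Let $q$ be a power of $p$, and write $I^{[q]}$ for the ideal generated by the $q$-th powers of an ideal $I$. Every $u\in R$ is uniquely a sum $\sum u_i^qX^i$ over $i\in\{0,\dots,q-1\}^\nu$. Its components $u_i$ have degree at most $(\deg u)/q$. We have $u\in I^{[q]}$ if and only if all the $u_i$ lie in $I$, and the same holds in $R_\mfp$. In particular $\mfp^{[q]}R_\mfp\cap R=\mfp^{[q]}$.

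Choose a monomial $f^\alpha\notin\mfp^{[q]}$ with $|\alpha|$ maximal. Then choose $\Phi=f^\alpha z^\beta\notin\mfp^{[q]}$ with $|\beta|$ maximal. We have $\alpha_i<q$, $|\beta|<m$ and $\Phi\mfp\subseteq\mfp^{[q]}$. For $q$ large, it follows that $\deg\Phi\leqslant(q-1)(\nu+1)\delta$.

Let $\mfb$ be the ideal generated by the elements of $\mfp$ of degree at most $(\nu+1)\delta$. If $u$ is such an element, then so are the components of $\Phi u$. Hence $\Phi\mfb\subseteq\mfb^{[q]}$. Now let $u\in R_\mfp$ satisfy $u^q\in\mfb R_\mfp$. The components $\Phi_iu$ of $\Phi u^q$ lie in $\mfb R_\mfp$, and one of the $\Phi_i$ is a unit of $R_\mfp$. So $u\in\mfb R_\mfp$. Thus $\mfb R_\mfp$ is radical. It contains the $f_i$, so it equals $\mfp R_\mfp$.\qed

\begin{lemma}\label{lemnorm}
If $Z$ is $\delta$-isolated and $m\geqslant1$, then $[m]Z$ is $m^{2g+1}\delta$-isolated.
\end{lemma}

{\bf Proof.} We may assume that $\delta$ is an integer. Let $X$ be the zero set of which $Z$ is a component. Put
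$$H:=\{T\in A[m](\bar K):Z+T\subseteq X\},\qquad X':=\bigcap_{T\in H}(X-T).$$
Translation by $A[m]$ preserves $L^m$, so $X'$ is cut out by forms of degree $m\delta$. It has $Z$ as a component. If $T\in A[m](\bar K)$ and $Z+T\subseteq X'$, then $H+T=H$. So $X'+T=X'$, and $Z+T$ is also a component of $X'$. Hence $[m]Z$ is a component of $[m]X'$.

Given $y\notin[m]X'$, choose a form $f$ of degree $m\delta$ which vanishes on $X'$ and at no point of $[m]^{-1}(y)$. The $m^2$-th power of the norm of $f$ under $[m]$ is a form of degree $m^{2g+1}\delta$. It vanishes on $[m]X'$ and not at $y$.\qed

\begin{lemma}\label{lemsiegel}
There is a $C_4$ with the following property. Let $Z$ have codimension $r$, and suppose that forms of degree $\delta$ generate its ideal at the generic point. Let $n\geqslant2\delta$ be admissible. Let $\Sigma\subseteq Z$ be a set of points of height at most $1/n$, such that every form of degree $n$ which vanishes on $\Sigma$ vanishes on $Z$. Then there are forms $f_1,\dots,f_r$ of degree $n$ and height at most $C_4$ which vanish on $Z$ and have independent differentials at its generic point.
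\end{lemma}

{\bf Proof.} Let $H_Z$ be the Hilbert function of $Z$. We first check that $H_Z(n)\leqslant CH_Z(n-\delta)$. This is clear if $n<2\nu+2$. Otherwise, round the exponents of each monomial of degree $n$ down to multiples of $\lfloor n/(2\nu+2)\rfloor$. Boundedly many monomials arise, and all have degree at least $n/2\geqslant\delta$. So each monomial of degree $n$ is divisible by one of boundedly many monomials of degree $\delta$. The inequality follows.

Let $V$ be the space of forms of degree $n$, let $I$ be the subspace of those which vanish on $Z$, and put $H:=H_Z(n)$. Suppose that $f_1,\dots,f_i$ have been found, with $0\leqslant i<r$. Let $J\subseteq I$ consist of the forms whose differential at the generic point of $Z$ depends linearly on $df_1,\dots,df_i$. Some form of degree $\delta$ vanishes on $Z$ and has an independent differential. Multiplication by it shows that
$$m:=\dim I/J\geqslant H_Z(n-\delta)\geqslant H/C.$$
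Choose forms $\phi_1,\dots,\phi_{H+m}$ of height at most $C_0$ which give a basis of $V/J$. Choose $x_1,\dots,x_H\in\Sigma$ such that $I$ is the space of forms vanishing at these points. Let $K'=k(U')$ be a finite extension of $K$ over which all these are defined. We divide all degrees on $U'$ by $[K':K]$.

The vectors of norm at most $1$ in the lines $K'\phi_j$ and $L^n_{x_l}$ define line bundles ${\mathcal M}_j$ and ${\mathcal N}_l$ on $U'$. Replacing $K'$ by a large purely inseparable extension makes the genus of $U'$ and the rounding errors in the norms negligible against $[K':K]$. We may thus assume that $\deg{\mathcal M}_j\geqslant-C_0-1$ and $\deg{\mathcal N}_l\leqslant1$. Evaluation is a generically surjective map $\bigoplus{\mathcal M}_j\to\bigoplus{\mathcal N}_l$. Its kernel has rank $m$ and slope at least
$$-\frac{(C_0+1)(H+m)+H}{m}\geqslant-C.$$
By Riemann--Roch, the kernel contains a line bundle of degree at least $-C-1$. A generator of its generic fibre is a form $f_{i+1}\in I\setminus J$ of height at most $C+1$.\qed

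Let $q=p^j$, let $\CB:=\CA^{(q)}$, with generic fibre $B$, and let $\psi:\CB\to\CA$ be the Verschiebung. The Hodge bundle of $\CB$ is $\Fr^{j*}\omega$. Since $A$ is ordinary, $\psi$ is \'etale over $K$ and identifies the invariant differentials of $A$ with those of $B$. Write $\|\eta\|_{\CB,w}$ for the norm of such a differential with respect to $\Fr^{j*}\omega$. The next lemma is a form of the classical adjunction inequality. The gain comes from measuring its two sides on different models.

\begin{lemma}\label{lemadj}
Let $Y\subseteq B_{\bar K}$ have dimension $d=g-r$, and suppose that $\psi$ maps $Y$ birationally onto $Z$. Let $f_1,\dots,f_r$ be forms of degree $n$ vanishing on $Z$, and let $\eta_1,\dots,\eta_d$ be invariant differentials. Consider the section
$$s:=\eta_1\wedge\dots\wedge\eta_d\wedge df_1\wedge\dots\wedge df_r$$
of $\det\omega\otimes L^{nr}$ on $Z$. For all $x\in Z(\bar K)$ and all $w$, we have
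$$\|s(x)\|_w\leqslant\prod_i\|\eta_i\|_{\CB,w}\prod_l\|f_l\|_w.$$
\end{lemma}

{\bf Proof.} Translate $Y$ by a point above $x$, and $Z$ by $x$. Then $x=0$, $0\in Y$, and the $f_l$ are sections of a translate of $L^n$. Pass to a finite extension of $K$ over which everything is defined. Shrink its curve to a neighbourhood of $w$ with an \'etale coordinate $\tau$. Extend the line bundle to a rigidified line bundle on $\CA$. Scale the $\eta_i$ to have norm one on $\CB$. Scale the $f_l$ to be regular on $\CA$ and non-zero on its special fibre, so that $\|f_l\|_w\geqslant1$.

Let $\CZ\subseteq\CA$ be the closure of $Z$, and let $\CY$ be the normalisation of the closure of $Y$ in $\CB$. The zero section lifts to a point of $\CY$ over the valuation ring of $w$. It therefore suffices to show that $s$ is regular on $\CY$. We check this at a point $\xi$ of codimension one.

View $\CA$ as a smooth variety of dimension $g+1$ over $k$. As $\psi$ is quasi-finite, the image of $\xi$ has codimension $r+1$ in $\CA$. The form $\alpha:=d\tau\wedge\eta_1\wedge\dots\wedge\eta_d$ is a form of top degree on $\CY$, regular at $\xi$. Wedging with $df_1\wedge\dots\wedge df_r$ is well defined on rational forms of top degree on $\CZ$. In a local trivialisation of the line bundle we have
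$$s=\frac{\alpha\wedge df_1\wedge\dots\wedge df_r}{\rho},$$
where $\rho$ is a local generator of the canonical bundle of $\CA$ over $k$.

Blow up the closure of the image of $\xi$, near its generic point. Let $u$ be an equation of the exceptional divisor at the new image of $\xi$. Then $f_l=uf_l'$, where $f_l'$ is regular and vanishes on the strict transform of $\CZ$. On that strict transform, $\bigwedge df_l=u^r\bigwedge df'_l$. Also $\rho=u^r\rho'$, where $\rho'$ generates the new canonical bundle. So the same formula for $s$ holds after the blow-up.

After finitely many such blow-ups, the one-dimensional local ring of $\CZ$ becomes regular. It then equals $\CO_{\CY,\xi}$, because $Y\to Z$ is birational. At this stage $\alpha$ lifts to a regular form on the ambient variety. Hence $s$ is regular at $\xi$.\qed

{\bf Proof of Proposition \ref{propbog}.} Fix a point $v_0\in U(k)$ and an integer $N>\deg\omega+g(C_4+1)$. Fix $q=p^j$ such that $(\Fr^{j*}\omega)(-Nv_0)$ is globally generated, and put $m:=qp^a$. We shall take $C_3$ large and $c_3$ small in terms of $m$. Let $\Sigma$ be the set of points in the statement. Suppose, for a contradiction, that every form of degree at most $C_3\delta$ which vanishes on $\Sigma$ vanishes on $Z$.

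\emph{Step 1: the stabiliser.} In the degree given by Lemma \ref{lemrad}, the forms vanishing on $Z$ are exactly those vanishing on $\Sigma$. They are therefore spanned by forms over $\Ks$. The scheme which they define is smooth at the generic point of $Z$. So the separable points are dense in $Z$, and $Z$ is defined over $\Ks$.

The stabiliser of $Z$ is then a subgroup scheme of $A_{\Ks}$. It is finite, since $A_{\bar K}$ is simple. It does not contain the kernel of Frobenius, for otherwise all invariant vector fields would be tangent to $Z$. By Proposition \ref{propM} (a), its points of $p$-power order are killed by $p^a$.

Let $T$ be a point of $p$-power order such that $p^aT$ stabilises $[p^a]Z$. Then $Z+T=Z+T'$ for some $T'\in A[p^a]$, whence $p^aT=0$. So no non-zero point of $p$-power order stabilises $[p^a]Z$. Let $Y\subseteq B_{\bar K}$ be the image of $[p^a]Z$ under the Frobenius $A\to B=A^{(q)}$. No non-zero element of $\ker\psi$ stabilises $Y$. Hence $\psi$ maps $Y$ birationally onto $Z':=[m]Z$.

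\emph{Step 2: equations of bounded height.} By Lemmas \ref{lemnorm} and \ref{lemrad}, the ideal of $Z'$ is generically generated by forms of some degree $\delta'\leqslant Cm^{2g+1}\delta$. Choose an admissible $n$ between $2\delta'$ and $18\delta'$. We may assume that $C_3\delta\geqslant m^2g(n+1)$ and $m^2c_3/\delta\leqslant1/n$. A form of degree $n$ which vanishes on $m\Sigma$ pulls back under $[m]$ to a form which vanishes on $Z$. So Lemma \ref{lemsiegel} applies to $Z'$ and $m\Sigma$. It gives forms $f_1,\dots,f_r$, whose height bound $C_4$ does not depend on $q$.

\emph{Step 3: the product formula.} Let $d:=\dim Z\geqslant1$. Choose global sections $\eta_1,\dots,\eta_d$ of $(\Fr^{j*}\omega)(-Nv_0)$ whose wedge product is non-zero on $Y$. The section $s$ of Lemma \ref{lemadj} is then non-zero on $Z'$. If $x\in m\Sigma$ and $s(x)\neq0$, that lemma gives
$$\deg\omega+g\ \geqslant\ \deg\omega+nr\,\hh(x)\ =\ -\int\log\|s(x)\|_w\ \geqslant\ dN-rC_4.$$
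This contradicts the choice of $N$. So $s$ vanishes on $m\Sigma$.

Let $\phi$ be a form of degree one which does not vanish on $Z'$. Each $\phi^{n+1}d(f_l/\phi^n)$ is a regular section of $\Omega_A\otimes L^{n+1}$, and it restricts to $\phi\,df_l$ along $Z'$. Hence $\phi^rs$ is the restriction of a form of degree $(n+1)r$. Its pull-back under $[m]$ has degree at most $C_3\delta$, vanishes on $\Sigma$, and does not vanish on $Z$. This is the desired contradiction.\qed

{\bf Proof of Proposition \ref{propint}.} Let $\Sigma$ be the given set and put $\ell:=\lfloor N^{1/g}\rfloor+1$. Since $h^0(L^\ell)>N$, some non-zero form of degree $\ell$ vanishes on $\Sigma$. Let $X_1$ be its zero set. Put $m:=\lceil C_3^g\ell\rceil$, and take $c_1$ so small that the points of $\Sigma$ have height at most $c_3/m$.

We claim that for every curve $\Gamma\subseteq A_{\bar K}$, some form of degree at most $m$ vanishes on $\Sigma\cap\Gamma$ and not on $\Gamma$. Suppose not. Then $\Gamma\subseteq X_1$. Let $i<g$, and suppose given a set $X_i\supseteq\Gamma$, cut out by forms of degree at most $C_3^{i-1}\ell$, whose components containing $\Gamma$ have codimension at least $i$. Apply Proposition \ref{propbog} to each of these components. The resulting forms vanish on $\Sigma\cap\Gamma$, and hence on $\Gamma$. Adding them to the equations of $X_i$ gives a set $X_{i+1}$ with the same properties. But no such $X_g$ can contain a curve. This proves the claim.

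By B\'ezout's theorem, $\sum_{x\in\Sigma}{\rm mult}_x\Gamma\leqslant m\,(L\cdot\Gamma)$ for all $\Gamma$. Let ${\mathcal E}$ be the exceptional divisor of the blow-up of $\Sigma$. Then $mL-{\mathcal E}$ is nef, and so $2mL-{\mathcal E}$ is ample.

We conclude as in \cite{MS}. Let ${\mathcal I}$ be the ideal of $\Sigma$ and put $n:=2gm$. For a large power $q=p^j$, Serre vanishing gives $H^1(L^{nq}\otimes{\mathcal I}^{gq})=0$. Since ${\mathcal I}^{gq}\subseteq{\mathcal I}^{[q]}$, the map
$$H^0(L^n\otimes\Fr^j_*\CO)\to H^0(L^n\otimes\Fr^j_*\CO\otimes\CO_\Sigma)$$
is onto. The canonical bundle of $A$ is trivial, so the trace of Frobenius is a surjection $\Fr^j_*\CO\to\CO$. It follows that $H^0(L^n)\to H^0(L^n\otimes\CO_\Sigma)$ is onto. The same then holds in every larger degree.\qed

\section{Proof of Theorem \ref{thall}}

A very inseparable point has a very ramified field of definition. This follows from an argument of Kim \cite{Kim}, adapted to abelian varieties in \cite{R2}. We combine it with Proposition \ref{proploc} (b).

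Recall that a finite extension of $K$ of inseparable degree $q$ is separable over $K^{1/q}$. If $P$ has inseparable degree $q$, then $p^jP$ has inseparable degree $\max\{1,q/p^j\}$. Indeed, this is true of the image of $P$ in $A^{(p^j)}$, and the Verschiebung is \'etale.

\begin{lemma}\label{leminsep}
There is a power $q_0$ of $p$ with the following property. Let $R\in A(\bar K)$ have separable degree $N$ and inseparable degree $q\geqslant q_0$. Suppose that no two distinct conjugates of $R$ differ by a point of $p$-power order. Then
$$\hh(R)\geqslant c/N\qquad\text{and}\qquad\hh(R)\geqslant c\,q^{-2}N^{-1/g}.$$
\end{lemma}

{\bf Proof.} Let $K':=K(R)=k(U')$. Let $S\subseteq U$ be the set of bad places and let $S'\subseteq U'$ be its reduced preimage. We take $q_0\geqslant p$, so that $K\subseteq K'^p$ and $\Omega_{U'/U}=\Omega_{U'/k}$. Since $R$ is a closed point of $A$, pulling back invariant differentials gives a surjection $\omega\otimes K'\to\Omega_{K'/k}$.

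This map is regular outside $S'$. At a point of $S'$, write the lift of $R$ as $s^b\cdot y$, as in the proof of Proposition \ref{proploc}. An invariant differential on $G$ pulls back to an integral multiple of $ds/s$ plus a regular form. We thus get a non-zero map $\omega_{U'}\to\Omega_{U'}(S')$. As $\omega$ is ample and $U'\to U$ has degree $qN$, it follows that $\deg\Omega_{U'}(S')\geqslant cqN$.

Apply the Hurwitz formula to the separable extension $K'|K^{1/q}$. It gives
$$\deg\Omega_{U'}(S')=N\deg\Omega_U(S)+\Lambda,\qquad\Lambda:=\sum_{z\notin S'}\mfd_z+\sum_{z\in S'}(\mfd_z-e_z+1).$$
So $\Lambda\geqslant cqN$ if $q_0$ is large.

Let $\Sigma$ be the set of the $N$ conjugates of $R$, and let $q'$ be a power of $p$. Proposition \ref{proploc} (b) involves no constants, and we apply it over $K^{1/q}$. The normalised valuations of that field are $q$ times ours, so for every $n$,
$$\int\Delta_w(q'\Sigma,n)\geqslant\frac{q'\Lambda}{2q}\geqslant cq'N.$$
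Fix $q'$, independently of $R$, so that this exceeds $(C_0+1)N$. The set $q'\Sigma$ has $N$ elements, so it imposes independent conditions in every degree $n\geqslant N$. Lemma \ref{lemdet} gives $q'^2\hh(R)\geqslant1/(9N)$. The set $qq'\Sigma$ consists of $N$ separable points, and (\ref{key}) gives $(qq')^2\hh(R)\geqslant cN^{-1/g}$.\qed

{\bf Proof of Theorem \ref{thall}.} Write $D=D_sD_i$, where $D_s$ is the separable degree of $P$. Let $b$ be the number of conjugates $x$ of $P$ such that $x-P$ has $p$-power order, $P$ itself included. Let $T$ be such a difference of maximal order $m$. Then $mP$ has $D_s/b$ conjugates, and no two of them differ by a point of $p$-power order.

The point $T$ has at most $D_sb$ conjugates. By (M) and Chevalley's theorem on derived Lie algebras, the Galois image in ${\rm GL}(T_pA)$ contains an open subgroup of ${\rm SL}_g(\mZ_p)$. So $T$ has at least $cm^g$ conjugates. Moreover, $D_iT$ is separable, and hence is killed by $p^a$. Therefore
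\begin{equation}\label{mbound}
m\leqslant C(D_sb)^{1/g}\qquad\text{and}\qquad m\leqslant CD_i.
\end{equation}

Suppose first that $D_i<q_0m$. Then $q_0mP$ is separable of degree $D_s/b$. Use Theorem \ref{thsep}, both inequalities in (\ref{mbound}), and $\kappa\geqslant1/g$. We get
$$\hh(P)\geqslant c\,m^{-2}(D_s/b)^{-\kappa}\geqslant cD_i^{-1}D_s^{-\kappa-1/g}.$$

Suppose now that $D_i\geqslant q_0m$. Lemma \ref{leminsep} applies to $mP$, with $q=D_i/m$. Together with (\ref{mbound}), it gives
$$\hh(P)\geqslant\frac{c\,b}{m^2D_s}\geqslant cD_s^{-1-2/g}\qquad\text{and}\qquad\hh(P)\geqslant cD_i^{-2}D_s^{-1/g}.$$
The geometric mean of these two bounds is $cD_i^{-1}D_s^{-(g+3)/(2g)}$. The exponent $(g+3)/(2g)$ is at most $1$ if $g\geqslant3$, and at most $\kappa$ if $g=2$.\qed

\section{Proof of Corollary \ref{cor}}

Extending the constant field to $\bar{\mathbb F}_p$ does not increase the degrees of points. By Theorems \ref{thsep} and \ref{thall}, it suffices to verify (M) over the extended field. We may assume that $A_0$ has semiabelian reduction and that all its geometric endomorphisms are defined over the base field.

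The division algebra ${\rm End}(A_0)\otimes\mQ$ acts on the rational character group of a torus of dimension one, so it is $\mQ$. Let $\ell\neq p$. We use the theorem of Zarhin and Mori, that is, semisimplicity and Tate's conjecture for endomorphisms (see \cite[XII]{MB}). It shows that the Lie algebra of the $\ell$-adic monodromy group acts irreducibly on $V:=T_\ell A_0\otimes\bar\mQ_\ell$.

This Lie algebra contains the logarithm of inertia at the given place, which is nilpotent of rank one. Its conjugates span an ideal. The space $V$ is isotypic under this ideal, and the multiplicity is one because there is an element of rank one. An irreducible subalgebra of $\mathfrak{sp}(V)$ generated by elements of rank one is all of $\mathfrak{sp}(V)$ (\cite[Lemme 5.11]{Deligne}). So the geometric $\ell$-adic monodromy group is ${\rm Sp}_{2g}$.

We pass from $\ell$ to $p$ by means of three known results. First, the identity component of the geometric monodromy group in a semisimple compatible system is independent of the prime, the overconvergent crystalline member included (\cite{DA1}). So the overconvergent isocrystal of $A_0$ on the ordinary locus has monodromy group ${\rm Sp}_{2g}$. Secondly, the monodromy group of the underlying convergent isocrystal is the stabiliser of the slope filtration (\cite[Th.~1.1.1]{DA2}). Here this is a Siegel parabolic subgroup, which acts on the unit root part through all of ${\rm GL}_g$. Thirdly, the monodromy group of the unit root part is the Zariski closure of the image of the geometric Galois group in the corresponding $p$-adic representation (\cite[\S3]{Crew}). That representation is dual to $T_pA_0\otimes\mQ$. This proves (M).\qed

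\end{document}
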